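\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Fan}{\mathscr{F}_{\infty}}
\newcommand{\FanT}{\mathscr{F}^{\Delta}_{\infty}}
\newcommand{\Lad}{\mathscr{L}_{\infty}}
\newcommand{\LadT}{\mathscr{L}^{\Delta}_{\infty}}
\newcommand{\LadTT}{\mathscr{L}^{\nabla\Delta}_{\infty}}

\title{Unavoidable Induced Subgraphs of Infinite\\ 2-Connected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical theorems of Ramsey and K\"onig show that an infinite connected graph has an
infinite clique, an infinite star, or a ray as an induced subgraph. Allred, Ding, and
Oporowski found the corresponding list for 2-connected graphs. We give a short proof of
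their theorem, based on a limit of minimum-weight cycles through one edge. The proof uses
only Ramsey's theorem and Menger's theorem for two paths, and it treats locally finite
graphs and graphs with a vertex of infinite degree together.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are simple, and undefined terminology follows \cite{diestel}. A \emph{ray} is a
one-way infinite path, and its subrays are its \emph{tails}. A graph is
\emph{$2$-connected} if it has at least three vertices and the deletion of any one vertex
leaves it connected. The subscript $\infty$ means countably infinite.

Our starting point is Ramsey's theorem.

\begin{theorem}[\cite{ramsey}]\label{thm:ramsey}
Every infinite graph has an infinite clique or an infinite independent set.
\end{theorem}

Combined with K\"onig's Infinity Lemma \cite{konig}, it shows that one of $K_\infty$,
$K_{1,\infty}$, and the ray is an induced subgraph of any given infinite connected graph.
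Allred, Ding, and Oporowski solved the analogous problem for 2-connected graphs, first for
large finite graphs \cite{ado-finite} and then for infinite graphs \cite{ado}. Their list
in the infinite case involves the following families.

A member of $\Theta_\infty$ is a union of infinitely many internally disjoint paths, all
with the same two endpoints. One of these paths may be a single edge.

The \emph{fan} $F_\infty$ consists of a ray and one more vertex adjacent to all vertices
of the ray. The \emph{ladder} $L_\infty$ consists of disjoint rays $p_1p_2\dots$ and
$q_1q_2\dots$ and the edges $p_iq_i$. Let $v$ be a vertex on one of these three rays. To
\emph{put a triangle at $v$}, subdivide the edge from $v$ to its successor on the ray,
subdivide the edge at $v$ that leaves the ray, and join the two new vertices.
\begin{itemize}
\item $\Fan$ is the family of subdivisions of $F_\infty$.
\item $\Lad$ is the family of subdivisions of $L_\infty$ in which no $p_iq_i$ remains an
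edge.
\item $\FanT$ arises from $F_\infty$ by putting a triangle at each vertex of the ray.
\item $\LadT$ arises from $L_\infty$ by putting a triangle at each $q_i$.
\item $\LadTT$ arises from $L_\infty$ by putting a triangle at each $p_i$ and each $q_i$,
where the triangles at $p_i$ and $q_i$ may share their new vertex on $p_iq_i$.
\end{itemize}
In the last three families, each edge outside the triangles may then be subdivided any
finite number of times.

Finally, take disjoint rays $p_1p_2\dots$ and $q_1q_2\dots$, and add $p_1q_1$ and
infinitely many other edges between them. The result is an \emph{infinite slim ladder} if
it is locally finite and any two added edges $p_iq_j$ and $p_{i'}q_{j'}$ satisfy
$(i-i')(j-j')\ge -1$.

Our purpose is to give a simpler proof of the main result of \cite{ado}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Every infinite $2$-connected graph has an induced subgraph that is $K_\infty$, is an
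infinite slim ladder, or belongs to
$\Theta_\infty\cup\Fan\cup\FanT\cup\Lad\cup\LadT\cup\LadTT$.
\end{restatable}

The proof in \cite{ado} consists of two separate arguments. When some vertex has infinite
degree, it grows a tree through the neighbors of that vertex by a three-level
lexicographic rule, and analyzes the extra edges according to whether the tree is locally
finite. When the graph is locally finite, it invokes a decomposition theorem of Halin
\cite{halin}, proves two further theorems about such decompositions, and builds two rays
piece by piece. We replace both arguments by a single construction. We number the
vertices, regard the numbers as weights, and take a limit of lightest cycles through a
fixed edge. Since only finitely many vertices lie below any given weight, one exchange
argument (Lemma~\ref{lem:key}) shows that the parts of the cycles outside the limit move
away from each other, whatever the degrees are.

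Several ingredients come from earlier work. The uncrossing argument in
Lemma~\ref{lem:limit} and the sorting of connecting paths by their attachments at the end
of Lemma~\ref{lem:rails} are taken from the proof of \cite[Theorem~3.4]{ado}. Allred and
Ellingham \cite{ae}, who use Theorem~\ref{thm:main} to treat 2-edge-connected graphs, also
obtain induced ladders from shortest pairs of paths between two vertices. Taking limits of
finite cycles is a standard compactness technique (see \cite[Section~3.2]{survey}), and
rerouting a path through a vertex with two distant neighbors on it is a standard device
for induced subgraphs. For subgraphs that need not be induced, the list of thetas, fans,
and ladders is well known (see \cite{gh}), and Georgakopoulos \cite[Theorem~9.1]{georg}
proved a version with a prescribed set of vertices. We assume none of these results.

Section~\ref{sec:rails} shows that two rails joined by infinitely many paths that move
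away from each other yield a graph on the list. Section~\ref{sec:limit} constructs the
limit of cycles. Section~\ref{sec:proof} puts the two together.

\section{Rails and Rungs}\label{sec:rails}

We first dispose of two easy situations.

\begin{observation}\label{obs:easy}
Let $G$ be a graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If two distinct vertices have infinitely many common neighbors, then $G$ has an
induced $K_\infty$ or an induced member of $\Theta_\infty$.
\item If a vertex has infinitely many neighbors on an induced ray, then $G$ has an induced
member of $\Fan$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), apply Theorem~\ref{thm:ramsey} to the common neighbors. For (ii), take the vertex
together with the tail that starts at its first neighbor.
\end{proof}

A \emph{rail} of $G$ is a single vertex or an induced ray. A vertex \emph{touches} a
subgraph if it belongs to the subgraph or has a neighbor in it.

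\begin{lemma}\label{lem:rails}
Let $A$ and $B$ be disjoint rails of a graph $G$, with no edge between them unless both
are single vertices. Let $R_1,R_2,\dots$ be finite paths in $G-(A\cup B)$, each with a
neighbor in $A$ and a neighbor in $B$. Suppose that every vertex of $G$, except $A$ or $B$
when it is a single vertex, touches $R_n$ for only finitely many $n$. Then $G$ has an
induced subgraph listed in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We call the paths $R_n$ \emph{rungs}. By Observation~\ref{obs:easy}(ii), we may assume
that every vertex has only finitely many neighbors on $A$ and on $B$. Replace each $R_n$
by a shortest path in $G[V(R_n)]$ that has neighbors in both rails. Then
\begin{enumerate}[label=(R\arabic*),leftmargin=15mm]
\item $R_n$ is an induced path with endpoints $a_n$ and $b_n$, possibly equal, where $a_n$
is its only vertex with a neighbor in $A$, and $b_n$ is its only vertex with a neighbor
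in~$B$.
\end{enumerate}
By passing to a subsequence, we may also arrange that
\begin{enumerate}[label=(R\arabic*),leftmargin=15mm,start=2]
\item no vertex of a rung touches another rung, and
\item on each rail that is a ray, all neighbors of $R_n$ precede all neighbors of
$R_{n+1}$.
\end{enumerate}
Indeed, suppose that finitely many rungs have been chosen. Take their vertices and, from
each rail that is a ray, a finite initial segment containing all their neighbors on it.
These finitely many vertices touch only finitely many rungs, and any other rung may be
chosen next.

Call $R_n$ \emph{wide at $A$} if $a_n$ has two nonadjacent neighbors in $A$. Suppose that
infinitely many rungs are wide at $A$. Keep an infinite sequence of them in which either
always $a_n=b_n$ or always $a_n\ne b_n$. For every $n$, replace the subpath of $A$ between
the first and last neighbors of $a_n$ by the two-edge path through $a_n$. By (R2) and
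(R3), this produces an induced ray $A'$.

If always $a_n=b_n$, then the edges between $A'$ and $B$ are those from the vertices $a_n$
to $B$. When $B$ is a single vertex, Observation~\ref{obs:easy}(ii) applies. When $B$ is a
ray, (R3) shows that the tail of $A'$ starting at $a_1$ and the tail of $B$ starting at
the first neighbor of $a_1$ induce an infinite slim ladder. If always $a_n\ne b_n$, then
replace $A$ by $A'$ and each $R_n$ by $R_n-a_n$. There is still no edge between the rails,
(R1)--(R3) still hold, each rung now has exactly one neighbor in $A$, and its neighbors in
$B$ are unchanged.

We may therefore assume that no rung is wide at $A$ and, after treating $B$ in the same
way, that none is wide at $B$. So each rung has, on each rail, either one neighbor or two
adjacent neighbors. Keep infinitely many rungs that all have the same number $\alpha$ of
neighbors in $A$ and the same number $\beta$ of neighbors in $B$, and shorten each ray so
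that it starts at its first neighbor of the first rung. Up to symmetry, the rails and
rungs now induce a member of the family given below.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $\alpha=\beta=1$ & $\alpha=1,\ \beta=2$ & $\alpha=\beta=2$\\ \hline
$A$ and $B$ are vertices & $\Theta_\infty$ & & \\
$A$ is a vertex, $B$ is a ray & $\Fan$ & $\FanT$ & \\
$A$ and $B$ are rays & $\Lad$ & $\LadT$ & $\LadTT$
\end{tabular}
\end{center}
The empty entries cannot occur, so the proof is complete.
\end{proof}

\section{A Limit of Lightest Cycles}\label{sec:limit}

We use Menger's theorem in the following form, which holds for finite and infinite graphs
\cite[Sections~3.3 and~8.4]{diestel}: if $X$ and $Y$ are sets of at least two vertices
each in a 2-connected graph, then there are two disjoint paths from $X$ to $Y$, each
meeting $X$ only in its first vertex and $Y$ only in its last.

\begin{observation}\label{obs:menger}
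Let $xy$ be an edge of a $2$-connected graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two distinct vertices $a$ and $b$ are the endpoints of a path through $xy$.
\item Every vertex $z\notin\{x,y\}$ lies on a cycle through $xy$.
\item Every nonempty union of cycles through $xy$ is $2$-connected.
\end{enumerate}
\end{observation}

\begin{proof}
For (i) and (ii), apply Menger's theorem with $X=\{x,y\}$, and with $Y=\{a,b\}$ and
$Y=N(z)$, respectively. For (iii), note that after the deletion of one vertex, each cycle
remains connected and contains whichever of $x$ and $y$ survives.
\end{proof}

For the rest of this section, $G$ is a 2-connected graph whose vertices are the positive
integers, and $xy$ is an edge of $G$. The \emph{weight} of a finite subgraph is the sum of
its vertices. For each vertex $z\notin\{x,y\}$, let $C_z$ be a cycle of minimum weight
through $xy$ and $z$.

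Since $G$ has countably many edges, the usual diagonal argument gives an infinite set
$Z\subseteq V(G)\setminus\{x,y\}$ such that each edge lies on $C_z$ either for all but
finitely many $z\in Z$ or for only finitely many $z\in Z$. From now on $z$ ranges over
$Z$, and \emph{almost all} means all but finitely many. Let $D$ be the graph formed by the
edges that lie on almost all $C_z$, and let $W$ be the component of $D$ containing $xy$.

Each finite subgraph of $D$ is contained in almost all $C_z$. Hence $D$ has maximum degree
at most two. It has no cycle, since such a cycle would equal $C_z$, and so contain $z$,
for almost all $z$. Deleting the edge $xy$ from $W$ therefore leaves two components
\[
P=p_1p_2\dots\quad\text{and}\quad Q=q_1q_2\dots,\qquad\text{with } p_1=x
\text{ and } q_1=y,
\]
each of which is a finite path or a ray. A \emph{leaf} is a vertex of degree one in $W$.
Thus the leaves are the last vertices of those of $P$ and $Q$ that are finite.

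\begin{lemma}\label{lem:limit}
Both $P$ and $Q$ are induced in $G$, and any two edges $p_iq_j$ and $p_{i'}q_{j'}$ of $G$
satisfy $(i-i')(j-j')\ge-1$.
\end{lemma}

\begin{proof}
Every finite subpath of $W$ lies in $C_z-z$ for some $z$. So a chord of $P$ or $Q$ would
shortcut some $C_z$ to a lighter cycle through $xy$ and $z$. Now let $p_iq_j$ and
$p_{i'}q_{j'}$ be edges with $i<i'$ and $j'<j$, and choose $z$ so that $C_z-z$ contains
the subpath of $W$ from $p_{i'}$ to $q_j$. In $C_z$, replace the paths $p_i\dots p_{i'}$
and $q_{j'}\dots q_j$ by these two edges. The result is a cycle through $xy$ and $z$. By
minimality it has lost no vertex, so $i'-i=j-j'=1$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Suppose that no two distinct vertices of $G$ have infinitely many common neighbors. Then
each vertex $w$ of $G$ that is not a leaf touches $C_z-W$ for only finitely many $z$.
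\end{lemma}

\begin{proof}
Let $X$ consist of $w$, the vertices joined to $w$ by an edge of $W$, and the common
neighbors of $w$ and a leaf. There are at most two leaves, so $X$ is finite. By
Observation~\ref{obs:menger}(ii) and~(iii), some finite 2-connected subgraph $H$ of $G$
contains $X$ and the edge $xy$. Let $m$ be the weight of $H$, and call a vertex
\emph{small} if it is at most $m$. All vertices of $H$ are small. Since there are only
finitely many small vertices, almost all $z$ lie outside $H$ and satisfy the following:
\begin{enumerate}[label=(\alph*),leftmargin=15mm]
\item every edge of $C_z$ with two small endpoints belongs to $D$, and
\item every edge of $W$ with a small endpoint belongs to $C_z$.
\end{enumerate}
We fix such a $z$ and show that $w$ does not touch $C_z-W$.

Call a subpath $S$ of $C_z-H$ an \emph{ear} if it contains $z$ and extends to a path $aSb$
of $G$ with distinct $a,b\in V(H)$. We claim that
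\begin{equation}\tag{$*$}
\text{for every ear $S$, the path $C_z-S$ lies in $W$ and has only small vertices.}
\end{equation}
By Observation~\ref{obs:menger}(i), $H$ has a path from $a$ to $b$ through $xy$. Together
with $aSb$, it forms a cycle through $xy$ and $z$ whose weight is at most $m$ plus the
weight of $S$. By the minimality of $C_z$, the path $C_z-S$ has weight at most $m$, so its
vertices are small. Since it contains $xy$, it lies in $W$ by (a). This proves $(*)$.

The component $S$ of $C_z-H$ containing $z$ is an ear. By $(*)$, we have
$C_z-W\subseteq S$, so $C_z-W$ contains no vertex of $X$. In particular, it does not
contain $w$.

Suppose that $w$ has a neighbor $u$ in $C_z-W$. Let $S'$ be a subpath of $S$ that starts
at $u$, contains $z$, and stops at an endpoint of $S$. Let $b\in V(H)$ be the vertex that
follows $S'$ on $C_z$, and let $t$ be the vertex that precedes it. By $(*)$ applied to
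$S$, the vertex $b$ lies on $W$. If $b=w$, then $b$ is not a leaf, so (b) puts both of its
neighbors on $C_z$ in $X$. This is impossible, as one of them is in $S$. Hence $b\ne w$,
and the path $wS'b$ shows that $S'$ is an ear.

By $(*)$ applied to $S'$, the vertex $t$ is small and lies on $W$. The edge $tu$ belongs
to $C_z$ but not to $W$, so (b) implies that $t$ is a leaf. Thus $u$ is a common neighbor
of $w$ and a leaf, and so $u\in X$, a contradiction.
\end{proof}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

We now combine the two preceding sections.

\thmmain*

\begin{proof}
Let $G$ be an infinite 2-connected graph with an edge $xy$. By
Observation~\ref{obs:menger}(ii) and~(iii), the vertices of countably many cycles through
$xy$ induce a countably infinite 2-connected subgraph. So we may assume that $V(G)$ is the
set of positive integers. By Observation~\ref{obs:easy}, we may also assume that no two
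distinct vertices have infinitely many common neighbors, and that no vertex has infinitely
many neighbors on an induced ray. Let $C_z$, $D$, $W$, $P$, and $Q$ be as in
Section~\ref{sec:limit}.

By Lemma~\ref{lem:limit}, $P$ and $Q$ are induced, so $G[V(W)]$ is locally finite. If $G$
has infinitely many edges between $P$ and $Q$, then both are rays, and
Lemma~\ref{lem:limit} shows that $G[V(W)]$ is an infinite slim ladder.

Suppose then that there are only finitely many such edges. If $P$ is finite, let $A$ be
its last vertex. Otherwise, let $A$ be a tail of $P$ with no neighbor in $Q$. Define $B$
from $Q$ in the same way. Then $A$ and $B$ are disjoint rails, with no edge between them
unless both are single vertices, and the one-vertex rails among them are exactly the
leaves.

An edge between $P$ and $Q$ other than $xy$ is not in $W$, and hence not in $D$. So, for
almost all $z$, the path obtained from $C_z$ by deleting the edge $xy$ uses no edge
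between $P$ and $Q$. As this path runs from $P$ to $Q$, it contains a path
$R_z\subseteq C_z-W$ with a neighbor in $P$ and a neighbor in $Q$. By
Lemma~\ref{lem:key}, every vertex other than a leaf touches $R_z$ for only finitely many
$z$. This applies in particular to the finitely many vertices of $W-(A\cup B)$, so almost
all $R_z$ have a neighbor in $A$ and a neighbor in $B$. Lemma~\ref{lem:rails}, applied to
these paths, completes the proof.
\end{proof}

We close by noting that suitable choices of $Z$ give the two refinements of
Theorem~\ref{thm:main} proved in \cite[Lemma~2.5 and Theorem~3.4]{ado}.

First, let $x$ have infinite degree. Keep infinitely many of its neighbors when passing to
a countable subgraph, and choose $Z$ among them. By minimality, each $C_z$ contains the
edge $xz$, so $P$ is the single vertex $x$. The outcome is then $K_\infty$ or a member of
$\Theta_\infty\cup\Fan\cup\FanT$.

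Second, let $G$ be locally finite, and choose $Z$ on a ray in a prescribed end $\omega$.
At any given vertex of $W$, almost all $C_z$ use only edges of $D$, so there are no leaves
and both $P$ and $Q$ are rays. Given a finite set $Y$ of vertices, apply $(*)$ with an $H$
that contains $Y$ and initial segments of $P$ and $Q$ extending past their last vertices
in $Y$. For almost all $z$, the component of $C_z-H$ containing $z$ then joins $z$ to
tails of $P$ and $Q$ in $G-Y$. Hence $P$ and $Q$ belong to $\omega$. The outcome is an
infinite slim ladder or a member of $\Lad\cup\LadT\cup\LadTT$, and its two rays belong to
$\omega$ because each shares infinitely many vertices with $P$ or $Q$.

\end{document}
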